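\documentclass{amsart}

\numberwithin{equation}{section}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\one{\mathbf{1}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\prin}{\mathrm{prin}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of sharpness]{A short proof of the sharpness of the Mockenhaupt-Mitsis-Bak-Seeger Fourier restriction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraser, Hambrook, and Ryou showed that the Mockenhaupt-Mitsis-Bak-Seeger restriction theorem is sharp in every dimension, by constructing measures on sets of vectors that are well approximable from a number field. We give a short, self-contained, deterministic proof of their theorem. The measure is a sum of small copies of one infinite convolution, placed on grids that shrink to a point.
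\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Result}

The subject of this note is the range of exponents in the following theorem \cite{mock,mitsis,bak-seeger}.

\begin{theorem}[Mockenhaupt-Mitsis-Bak-Seeger]\label{MMBS}
Fix $a,b\in(0,d)$, and let $\mu$ be a Borel measure on $\RR^d$ such that
\begin{enumerate}[(A)]
\item $\mu(B(x,r))\lesssim r^a$ \quad ($x\in\RR^d$, $r>0$),
\item $|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-b/2}$ \quad ($\xi\in\RR^d$).
\end{enumerate}
If $p\ge p_*(a,b,d):=(4d-4a+2b)/b$, then
\begin{enumerate}[(A)]
\setcounter{enumi}{17}
\item $\|\widehat{f\mu}\|_{L^p}\lesssim_p\|f\|_{L^2(\mu)}$ \quad ($f\in L^2(\mu)$).
\end{enumerate}
\end{theorem}

Fraser, Hambrook, and Ryou \cite{FHR2} proved that $p_*(a,b,d)$ cannot be lowered. Their examples live on the following sets. Take a number field $K$ of degree $d$, with ring of integers $\OK$ and integral basis $B=\{\omega_1,\dots,\omega_d\}$. Coordinates in this basis turn $K$ into $\QQ^d$ and $\OK$ into $\ZZ^d$. The inverse $I^{-1}$ of a non-zero ideal $I\subseteq\OK$ is then a lattice in $\RR^d$. Writing $N(I)$ for the norm of $I$, put, for $\tau>1$,
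\[
E(K,B,\tau)=\{x\in\RR^d:\dist(x,I^{-1})\le N(I)^{-(1+\tau)/d}\text{ for infinitely many } I\}.
\]
Our purpose is to give a simpler proof of the main theorem of \cite{FHR2}.

\begin{theorem}[Main Theorem]\label{main}
Suppose $\tau>1$ and $-d<\rho<d$, and write $\rho^{\pm}=\max\{\pm\rho,0\}$. There are a Borel probability measure $\mu$ on $\RR^d$ and indicator functions $f_k$ such that:
\begin{enumerate}[(i)]
\item $\supp(\mu)$ is a compact subset of $E(K,B,\tau)$;
\item (A) holds whenever $0<a<\frac{2d-\rho^-}{1+\tau}$;
\item (B) holds whenever $0<b<\frac{2(d-\rho^+)}{1+\tau}$;
\item if $1\le q<\infty$ and $0<p<\frac{q(d\tau-\rho)}{(q-1)(d-\rho^+)}$, then
\[
\lim_{k\to\infty}\frac{\|\widehat{f_k\mu}\|_{L^p}}{\|f_k\|_{L^q(\mu)}}=\infty.
\]
\end{enumerate}
\end{theorem}

For $q=1$ the upper bound on $p$ is read as $\infty$. The proof also gives sharpness with exactly prescribed exponents.

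\begin{corollary}\label{sharp}
Suppose $0<a,b<d$ and $b\le 2a$. There is a compactly supported probability measure that satisfies (A) and (B) and for which (R) fails for every $p<p_*(a,b,d)$.
\end{corollary}

The case $b>2a$ need not be considered: (B) implies (A) with exponent $b/2$ \cite{mitsis}, so Theorem \ref{MMBS} then applies with $b/2$ in place of $a$.

\subsection{A Variant of \texorpdfstring{$E(K,B,\tau)$}{E(K,B,tau)}}

Fraser and Hambrook \cite{FH} studied the set $E_{\prin}(K,B,\tau)$ of those $x\in\RR^d$ for which $|x-v/w|\le|w|^{-(1+\tau)}$ has infinitely many solutions $(v,w)\in\OK\times(\OK\setminus\{0\})$. In \cite{FHR2} the construction is modified to treat this set as well. Here the same measure serves for both.

\begin{theorem}\label{prin}
The measure in Theorem \ref{main} can be chosen so that its support also lies in $E_{\prin}(K,B,\tau)$.
\end{theorem}

\subsection{Notation}

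We set $e(u)=e^{-2\pi iu}$ and $\widehat\mu(\xi)=\int e(x\cdot\xi)\,d\mu(x)$. The ball $B(x,r)$ is closed and Euclidean, $|U|$ is the Lebesgue measure of a set $U$, and $\delta_y$ is the unit mass at $y$. We write $F\lesssim G$ for $F\le CG$, and $F\sim G$ for $F\lesssim G\lesssim F$. The constant $C$ may depend on the field, the basis, the exponents, and fixed auxiliary functions and measures, but never on a point, radius, frequency, ideal, or scale. All ideals are non-zero ideals of $\OK$, and $P$ always denotes a prime ideal. Throughout,
\[
s=\frac{2d}{1+\tau}\in(0,d).
\]

\subsection{Organization of the Paper}

Section \ref{discussion} reviews earlier work and describes the argument. Section \ref{ANT} contains the number theory, which is used in Section \ref{single} to build finitely supported measures. In Section \ref{base} we convolve these to obtain a measure $\nu$ that satisfies (A) and (B) for all exponents below $s$. In Section \ref{failure} we assemble $\mu$ from copies of $\nu$ and prove Theorem \ref{main} and Corollary \ref{sharp}. Section \ref{appendix} proves Theorem \ref{prin}.

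\section{Motivation and Discussion}\label{discussion}

\subsection{Previous Work on the Sharpness of Theorem \ref{MMBS}}

For surface measure on the sphere, Theorem \ref{MMBS} is the Stein-Tomas theorem \cite{tomas}, and Knapp's example shows that the exponent is optimal. Hambrook and {\L}aba \cite{HL1} gave the first fractal examples by placing arithmetic progressions inside random Cantor sets. Together with \cite{hambrook,chen}, this settled the case $d=1$, $b\le a$. The range $d-1\le b\le a$ in higher dimensions was treated in \cite{HL2}. Deterministic examples for $d=1$, including the range $b>a$, are due to Fraser, Hambrook, and Ryou \cite{FHR1} and to Li and Liu \cite{LL}. The general case was obtained in \cite{FHR2}, which is the work closest to ours.

The examples in \cite{FHR2} descend from Kaufman's measure \cite{kaufman}, its regularity as studied by Papadimitropoulos \cite{pa}, and its number field version \cite{FH}. The measure is a weak limit of products of periodic functions, and a specially weighted lattice is inserted into every second factor. One must then control the partial products by induction, control them again with one factor omitted, and bound the interference between the special lattice and all the others.

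\subsection{Key Ideas of the Proof of Theorem \ref{main}}

We make two changes, which remove all three tasks.

First, \emph{the obstruction to restriction is added afterwards}. Given any compactly supported measure $\nu$, we put small copies of it at the points of a grid. Scaling shows that (A) and (B) are inherited if the total mass is chosen correctly. On the dual grid all the copies have nearly the same phase, so there is no interference to estimate. We sum over a sequence of grids that shrink to the origin. The support stays in $E(K,B,\tau)$ because we work inside a subset that contains the origin and is preserved by the maps used to make the copies. This step uses no number theory, and Corollary \ref{sharp} follows from it by taking $\nu$ to be a smooth bump.

Second, \emph{$\nu$ is a convolution rather than a product}. It is the distribution of a rapidly convergent series whose terms are fractions with prime ideal denominators. The partial sums are the required Diophantine approximations. At any given scale, (A) and (B) both follow from the same two consecutive terms of the series.

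\subsection{Relation to Earlier Work}

Several ingredients are borrowed. Testing restriction on a neighborhood of a progression is the fractal Knapp example of \cite{HL1}. Obtaining Fourier decay from an average over primes and a divisor bound is Kaufman's idea. It was carried to number fields in \cite{FH} and formulated with prime ideals in \cite{FHR2}. Lemmas \ref{separation} and \ref{divisors} are versions of the separation and divisor lemmas of \cite{FHR2}, proved here with determinants. The removal of the integer points in Section \ref{single} has a one-dimensional precedent in \cite{LL}.

Infinite convolutions were used to construct random Salem sets by Salem \cite{salem} and Bluhm \cite{bluhm}. Deterministic ones were found recently by Lai, Shi, and Xie \cite{LSX}, who also obtain the decay at each frequency from a few consecutive factors; see also Fu, Wang, and Zhu \cite{FWZ}. Their digit sets are different from ours and are not designed for Diophantine approximation.

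Theorem \ref{main} uses no result from these papers. It needs only basic ideal theory, Landau's prime ideal theorem (also used in \cite{FHR2}), and Poisson summation. We do not pursue the logarithmic refinements of (ii) and (iii) that appear within the proof in \cite{FHR2}.

\section{Algebraic Number Theory}\label{ANT}

We use the following standard facts; see \cite[Chapter I]{neukirch}. Ideals factor uniquely into prime ideals, and $P+P'=\OK$ for distinct primes $P,P'$. The norm is multiplicative, $N(I)\in I$, and $N(n\OK)=n^d$ for positive integers $n$. The inverse of $I$ is $I^{-1}=\{y\in K:yI\subseteq\OK\}$. It is an $\OK$-module, and both inclusions $I\subseteq\ZZ^d\subseteq I^{-1}$ have index $N(I)$. Landau's prime ideal theorem \cite{landau} states that
\begin{equation}\label{landau}
\#\{P:N(P)\le X\}=(1+o(1))\frac{X}{\log X}\qquad(X\to\infty).
\end{equation}

If an invertible matrix $T$ maps a lattice $\Lambda$ of covolume $V$ into $\ZZ^d$, then
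\begin{equation}\label{index}
V\,|\det T|=[\ZZ^d:T\Lambda]\quad\text{is a positive integer.}
\end{equation}
The next two lemmas are both consequences of this.

\begin{lemma}\label{separation}
If $y\in I^{-1}$, $y'\in J^{-1}$, and $y\ne y'$, then $|y-y'|^d\gtrsim (N(I)N(J))^{-1}$.
\end{lemma}

\begin{proof}
Multiplication by $y-y'$ on $K$ is given by an invertible matrix with entries $O(|y-y'|)$. It maps $IJ$, which has covolume $N(I)N(J)$, into $\ZZ^d$. Apply \eqref{index}.
\end{proof}

\begin{lemma}\label{divisors}
For $m\in\ZZ^d\setminus\{0\}$, the number of primes $P$ such that $m\cdot y\in\ZZ$ for all $y\in P^{-1}$ is $\lesssim\log(2+|m|)$.
\end{lemma}

\begin{proof}
Define $T:K\to\QQ^d$ by $Ty=(m\cdot(\omega_iy))_{i=1}^d$. The matrix of $T$ has the integer entries $m\cdot(\omega_i\omega_j)=O(|m|)$. If $Ty=0$ for some $y\ne0$, then $m$ is orthogonal to $yK=\QQ^d$, which is impossible. So $D=|\det T|$ is a positive integer, and $D\lesssim|m|^d$.

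Let $P$ be one of the primes being counted. Since $\omega_iP^{-1}\subseteq P^{-1}$, we have $TP^{-1}\subseteq\ZZ^d$. By \eqref{index}, $N(P)$ divides $D$. Hence $D\in P$, that is, $P$ divides $D\OK$. This ideal has norm $D^d$, so it has at most $d\log_2D$ prime factors.
\end{proof}

We will work in the following subset of $E(K,B,\tau)$. Let $E_0$ consist of the $x\in\RR^d$ for which there are ideals $I_k$ with
\begin{equation}\label{E0}
N(I_k)\to\infty\quad\text{and}\quad N(I_k)^{2/s}\dist(x,I_k^{-1})\to0.
\end{equation}

\begin{lemma}\label{invariance}
We have $0\in E_0\subseteq E(K,B,\tau)$. If $x\in E_0$, $z\in\ZZ^d$, and $n$ is a positive integer, then $(x+z)/n\in E_0$.
\end{lemma}

\begin{proof}
The first claim holds because $0\in I^{-1}$ for every $I$ and $2/s=(1+\tau)/d$. For the second, replace $I_k$ by $nI_k$ in \eqref{E0}. This multiplies the norm by $n^d$, and since $z\in I_k^{-1}$, we have $\dist((x+z)/n,(nI_k)^{-1})=\dist(x,I_k^{-1})/n$.
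\end{proof}

\section{Intermediate Measures}\label{single}

\begin{lemma}\label{lambda}
There is $X_0\ge2$ such that for each $X\ge X_0$ there is a finitely supported probability measure $\lambda_X$ on $[-1,1]^d$ with the following properties.
\begin{enumerate}[(a)]
\item Each point of $\supp(\lambda_X)$ lies in $P^{-1}$ for some $P$ with $N(P)\le X$.
\item $\lambda_X(B(x,r))\lesssim(r^d+X^{-2})\log X$ for all $x\in\RR^d$ and $r>0$.
\item $|\widehat{\lambda_X}(\xi)|^2\lesssim(1+|\xi|)^{-d}+X^{-2}\log^2X\,\log^2(2+|\xi|)$ for all $\xi\in\RR^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $\ZZ^d$-periodic set and the exponential sums
\[
S=\bigcup_{N(P)\le X}(P^{-1}\setminus\ZZ^d),\qquad W(m)=\sum_{y\in S\cap[0,1)^d}e(m\cdot y)\quad(m\in\ZZ^d).
\]
The union is disjoint: if $y\in P^{-1}\cap P'^{-1}$ with $P\ne P'$, then $y\in y(P+P')\subseteq\ZZ^d$. The sum of the character $y\mapsto e(m\cdot y)$ over the group $P^{-1}/\ZZ^d$ is $N(P)$ if the character is trivial, and $0$ otherwise. So $P$ contributes $N(P)-1$ to $W(m)$ in the first case and $-1$ in the second. For large $X$, \eqref{landau} and Lemma \ref{divisors} give
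\begin{equation}\label{W}
W(0)\gtrsim\frac{X^2}{\log X},\qquad |W(m)|\lesssim X\log(2+|m|)\quad(m\ne0).
\end{equation}

Fix a smooth function $\chi\ge0$, supported in $[-1,1]^d$, with $\sum_{z\in\ZZ^d}\chi(x+z)=1$ for all $x$. Then
\[
\lambda_X=\frac1{W(0)}\sum_{y\in S}\chi(y)\,\delta_y
\]
is a probability measure satisfying (a). By Lemma \ref{separation}, distinct points of $S$ are at distance $\gtrsim X^{-2/d}$. A ball of radius $r$ therefore contains $\lesssim1+X^2r^d$ of them. Each has mass at most $1/W(0)$, and (b) follows.

Poisson summation over each coset $y+\ZZ^d\subseteq S$ gives
\[
\widehat{\lambda_X}(\xi)=\widehat\chi(\xi)+\sum_{m\ne0}\frac{W(m)}{W(0)}\,\widehat\chi(\xi-m).
\]
Now (c) follows from \eqref{W}, the rapid decay of $\widehat\chi$, and the inequality $\log(2+|m|)\le\log(2+|\xi|)+|\xi-m|$.
\end{proof}

\section{Construction and Fourier Analysis of \texorpdfstring{$\nu$}{nu}}\label{base}

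\subsection{Construction of \texorpdfstring{$\nu$}{nu}}

Put
\[
R_k=2^{k!},\qquad X_k=R_{k+1}^{s/2}R_k^{-3d}=R_{k+1}^{\frac s2-\frac{3d}{k+1}},
\]
and fix $k_0\ge1$ such that $X_k\ge X_0$ for all $k\ge k_0$. Let $\nu$ be the image of the product measure $\prod_{j\ge k_0}\lambda_{X_j}$ under the map
\begin{equation}\label{series}
(y_j)_{j\ge k_0}\longmapsto\sum_{j\ge k_0}\frac{y_j}{R_j},\qquad y_j\in\supp(\lambda_{X_j}).
\end{equation}
This map is continuous on a product of finite sets, so its range is compact and contains $\supp(\nu)$.

\subsection{Support of \texorpdfstring{$\nu$}{nu}}

\begin{prop}\label{nu support}
$\supp(\nu)\subseteq E_0$.
\end{prop}

\begin{proof}
Let $x$ be a sum as in \eqref{series}, with $y_j\in P_j^{-1}$ and $N(P_j)\le X_j$. Set $I_k=R_kP_{k_0}\cdots P_k$. Since $R_j$ divides $R_k$ for $j\le k$, the partial sum over $j\le k$ lies in $I_k^{-1}$. Hence $\dist(x,I_k^{-1})\lesssim R_{k+1}^{-1}$.

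From $X_j\le R_{j+1}^{d/2}$ and $2!+\dots+k!\le2\cdot k!$ we get $X_{k_0}\cdots X_{k-1}\le R_k^d$. Thus
\[
R_k^d\le N(I_k)\le R_k^{2d}X_k=R_{k+1}^{s/2}R_k^{-d}.
\]
So $N(I_k)\to\infty$ and $N(I_k)^{2/s}\dist(x,I_k^{-1})\lesssim R_k^{-2d/s}\to0$.
\end{proof}

\subsection{Fourier Decay and Regularity of \texorpdfstring{$\nu$}{nu}}

\begin{prop}\label{nu bounds}
The measure $\nu$ satisfies (A) and (B) for all $a,b\in(0,s)$.
\end{prop}

\begin{proof}
Since $\nu$ is a probability measure, we need only consider balls $B(x,1/R)$ and frequencies $|\xi|=R$ with $R$ large. Choose $k>k_0$ with $R_k\le R<R_{k+1}$, and put
\[
\Theta=\Bigl((R_{k-1}/R_k)^d+X_{k-1}^{-2}\Bigr)\Bigl((R_k/R)^d+X_k^{-2}\Bigr).
\]

We have $\widehat\nu(\xi)=\prod_j\widehat{\lambda_{X_j}}(\xi/R_j)$, and every factor has modulus at most $1$. Keep only the factors $j=k-1$ and $j=k$. By Lemma \ref{lambda}(c),
\begin{equation}\label{two1}
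|\widehat\nu(\xi)|^2\lesssim\Theta\log^8R_{k+1}.
\end{equation}

Next fix all the $y_j$ in \eqref{series} except $y_{k-1}$ and $y_k$, and require the sum to lie in $B(x,1/R)$. As $|y_k|\le\sqrt d$, this confines $y_{k-1}$ to a fixed ball of radius $(1+\sqrt d)R_{k-1}/R_k$. Each value of $y_{k-1}$ then confines $y_k$ to a ball of radius $R_k/R$. By Fubini's theorem and Lemma \ref{lambda}(b),
\begin{equation}\label{two2}
\nu(B(x,1/R))\lesssim\Theta\log^2R_{k+1}.
\end{equation}

Fix $t$ with $\max\{a,b\}<t<s$. For large $k$,
\begin{align*}
(R_{k-1}/R_k)^d&=R_k^{-d(1-1/k)}\le R_k^{-t},& X_{k-1}^{-2}&\le R_k^{-t},\\
(R_k/R)^d&\le(R_k/R)^t,& X_k^{-2}&\le R_{k+1}^{-t}\le(R_k/R)^t.
\end{align*}
Therefore $\Theta\le4R^{-t}$. Also $\log R_{k+1}=(k+1)\log R_k\lesssim\log^2R$. So the right sides of \eqref{two1} and \eqref{two2} are $\lesssim R^{-t}\log^{16}R\lesssim R^{-\max\{a,b\}}$.
\end{proof}

\section{Failure of the Extension Estimate}\label{failure}

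The next proposition is independent of the preceding sections.

\begin{prop}\label{copies}
Let $\nu$ be any compactly supported probability measure on $\RR^d$. Let $0<\alpha\le d$ and $0<\beta\le2\alpha$. There are a compactly supported probability measure $\mu$ and indicator functions $f_k$ such that:
\begin{enumerate}[(i)]
\item $\supp(\mu)\subseteq\{0\}\cup\bigcup_{k\ge1}2^{-k}(\supp(\nu)+\ZZ^d)$;
\item if $\nu$ satisfies (A) with an exponent $a\in(0,\alpha]$, then so does $\mu$;
\item if $\nu$ satisfies (B) with an exponent $b\in(0,\beta]$, then so does $\mu$;
\item $\|\widehat{f_k\mu}\|_{L^p}/\|f_k\|_{L^q(\mu)}\to\infty$ whenever $1\le q<\infty$ and $0<p<\frac{q(2d-2\alpha+\beta)}{(q-1)\beta}$.
\end{enumerate}
\end{prop}

\subsection{Construction and Support of \texorpdfstring{$\mu$}{mu}}

For $k\ge1$ define integers $n=n_k$ and $h=h_k$, and a grid $G_k\subseteq\ZZ^d$, by
\[
n=\lceil2^{k(\alpha-\beta/2)/d}\rceil,\qquad h=\lceil n^{d/\alpha-1}\rceil,\qquad G_k=\{h,2h,\dots,nh\}^d.
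\]
The numbers being rounded are at least $1$, so rounding at most doubles them. Let $\nu_{k,z}$ be the image of $\nu$ under $y\mapsto2^{-k}(y+z)$, and set
\[
\mu_k=2^{-k\alpha}\sum_{z\in G_k}\nu_{k,z},\qquad\mu=c\sum_{k\ge1}k^{-2}\mu_k.
\]
The mass of $\mu_k$ is
\begin{equation}\label{mass}
\mu_k(\RR^d)=2^{-k\alpha}n^d\sim2^{-k\beta/2},
\end{equation}
so we can choose $c>0$ to make $\mu$ a probability measure.

The support of $\mu_k$ is the compact set $F_k=2^{-k}(\supp(\nu)+G_k)$. Its points have length $\lesssim2^{-k}nh\sim2^{-k\beta/(2\alpha)}$, which tends to $0$. Hence $\{0\}\cup\bigcup_kF_k$ is compact and contains $\supp(\mu)$. This proves (i).

\subsection{Regularity and Fourier Decay of \texorpdfstring{$\mu$}{mu}}

Since $\sum k^{-2}<\infty$, it suffices to prove (A) and (B) for $\mu_k$ with constants independent of $k$.

For $u\ge1$, the number of points of $G_k$ in a ball of radius $u$ is
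\[
\lesssim1+\min\{n,u/h\}^d\le1+n^{d-\alpha}(u/h)^\alpha\le2u^\alpha.
\]
Now let $r\le1$ (larger radii are covered by \eqref{mass}), and write
\[
\mu_k(B(x,r))=2^{-k\alpha}\sum_{z\in G_k}\nu(B(2^kx-z,2^kr)).
\]
A term can be non-zero only if $|z-2^kx|\lesssim1+2^kr$. If $2^kr\le1$, there are $O(1)$ such terms, each $\lesssim(2^kr)^a$. If $2^kr\ge1$, there are $O((2^kr)^\alpha)$ such terms, each at most $1$. Since $a\le\alpha$, both cases give $\mu_k(B(x,r))\lesssim r^a$. This proves (ii).

For (iii), the triangle inequality, \eqref{mass}, and $b\le\beta$ give
\[
|\widehat{\mu_k}(\xi)|\lesssim2^{-k\beta/2}|\widehat\nu(2^{-k}\xi)|\lesssim2^{-kb/2}(1+2^{-k}|\xi|)^{-b/2}\le(1+|\xi|)^{-b/2}.
\]

\subsection{Pointwise and Norm Bounds}

Take $f_k=\one_{F_k}$. Fix $\epsilon>0$ so small that $\epsilon\,(d+2\sum_i|y_i|)\le1/6$ for all $y\in\supp(\nu)$. Let
\[
U=\bigcup_{l\in\ZZ,\ 0\le l\le\epsilon h}\Bigl[\frac lh,\ \frac lh+\frac{\epsilon}{nh}\Bigr]\subseteq[0,2\epsilon],\qquad\Omega_k=2^kU^d.
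\]
The intervals are disjoint and there are at least $\epsilon h$ of them. So $|U|\ge\epsilon^2/n$, and
\begin{equation}\label{Omega}
|\Omega_k|\gtrsim2^{kd}n^{-d}\sim2^{k(d-\alpha+\beta/2)}.
\end{equation}

Suppose $x=2^{-k}(y+z)\in F_k$ and $\xi=2^k\zeta\in\Omega_k$, where $y\in\supp(\nu)$, $z\in G_k$, and $\zeta\in U^d$. Each $z_i\zeta_i$ is within $\epsilon$ of an integer, and $|y_i\zeta_i|\le2\epsilon|y_i|$. Thus $x\cdot\xi=y\cdot\zeta+z\cdot\zeta$ is within $1/6$ of an integer, and
\[
|\widehat{f_k\mu}(\xi)|\ge\int_{F_k}\cos(2\pi x\cdot\xi)\,d\mu(x)\ge\tfrac12\mu(F_k)\qquad(\xi\in\Omega_k).
\]
By \eqref{mass}, $\mu(F_k)\ge ck^{-2}\mu_k(\RR^d)\gtrsim k^{-2}2^{-k\beta/2}$. Together with \eqref{Omega}, this yields
\[
\frac{\|\widehat{f_k\mu}\|_{L^p}}{\|f_k\|_{L^q(\mu)}}\ge\tfrac12\,|\Omega_k|^{1/p}\mu(F_k)^{1-1/q}\gtrsim k^{-2}2^{k\gamma},\qquad\gamma=\frac{2d-2\alpha+\beta}{2p}-\frac{(q-1)\beta}{2q}.
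\]
The condition on $p$ in (iv) says exactly that $\gamma>0$. This completes the proof of Proposition \ref{copies}. \qed

\subsection{Completing the Proof of Theorem \ref{main}}

Apply Proposition \ref{copies} to the measure $\nu$ of Section \ref{base}, with
\[
\alpha=\frac{2d-\rho^-}{1+\tau},\qquad\beta=\frac{2(d-\rho^+)}{1+\tau}.
\]
Both numbers lie in $(0,s]$, and $2\alpha-\beta=2(d+\rho)/(1+\tau)>0$, so the hypotheses hold. By Proposition \ref{nu support} and Lemma \ref{invariance}, $\supp(\mu)\subseteq E_0\subseteq E(K,B,\tau)$, which is (i). Proposition \ref{nu bounds} gives (ii) and (iii). Finally,
\[
\frac{2d-2\alpha+\beta}{\beta}=\frac{d(1+\tau)-(d+\rho)}{d-\rho^+}=\frac{d\tau-\rho}{d-\rho^+},
\]
which gives (iv). \qed

\begin{proof}[Proof of Corollary \ref{sharp}]
Apply Proposition \ref{copies} with $\alpha=a$, $\beta=b$, and $q=2$, taking for $\nu$ any smooth compactly supported probability density. Alternatively, choose $\tau>1$ with $s>\max\{a,b\}$ and use the measure $\nu$ of Section \ref{base}. The resulting example is then supported in $E(K,B,\tau)$.
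\end{proof}

\section{Appendix: the set \texorpdfstring{$E_{\prin}(K,B,\tau)$}{Eprin(K,B,tau)}}\label{appendix}

\begin{proof}[Proof of Theorem \ref{prin}]
It suffices to show that $E_0\subseteq E_{\prin}(K,B,\tau)$. Let $x$ and $I_k$ satisfy \eqref{E0}, and let $y_k$ be a point of $I_k^{-1}$ nearest to $x$. By Minkowski's convex body theorem, $I_k$ contains an element $w_k\ne0$ with $|w_k|\le\sqrt d\,N(I_k)^{1/d}$. Then $v_k=w_ky_k\in\OK$, and
\[
|w_k|^{1+\tau}|x-v_k/w_k|\lesssim N(I_k)^{2/s}\dist(x,I_k^{-1})\to0.
\]
Since $w_k\OK\subseteq I_k$, we also have $N(I_k)\le[\OK:w_k\OK]\lesssim|w_k|^d$. So $|w_k|\to\infty$, and infinitely many of the pairs $(v_k,w_k)$ are distinct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bak-seeger} J.-G. Bak and A. Seeger, \emph{Extensions of the Stein-Tomas theorem}, Math. Res. Lett. \textbf{18} (2011), 767--781.

\bibitem{bluhm} C. Bluhm, \emph{Random recursive construction of Salem sets}, Ark. Mat. \textbf{34} (1996), 51--63.

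\bibitem{chen} X. Chen, \emph{Sets of Salem type and sharpness of the $L^2$-Fourier restriction theorem}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1959--1977.

\bibitem{FH} R. Fraser and K. Hambrook, \emph{Explicit Salem sets in $\RR^n$}, Adv. Math. \textbf{416} (2023), 108901.

\bibitem{FHR1} R. Fraser, K. Hambrook, and D. Ryou, \emph{Fourier restriction and well-approximable numbers}, Math. Ann. (2024), doi:10.1007/s00208-024-03000-w.

\bibitem{FHR2} R. Fraser, K. Hambrook, and D. Ryou, \emph{Sharpness of the Mockenhaupt-Mitsis-Bak-Seeger Fourier restriction theorem in all dimensions}, arXiv:2505.19526.

\bibitem{FWZ} Y.-S. Fu, X.-G. Wang, and M. Zhu, \emph{Deterministic Salem sets, spectral measures and Wright's problems 14 and 15 on lacunary maximal functions}, arXiv:2612.01991.

\bibitem{hambrook} K. Hambrook, \emph{Restriction theorems and Salem sets}, Ph.D. thesis, University of British Columbia, 2015.

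\bibitem{HL1} K. Hambrook and I. {\L}aba, \emph{On the sharpness of Mockenhaupt's restriction theorem}, Geom. Funct. Anal. \textbf{23} (2013), 1262--1277.

\bibitem{HL2} K. Hambrook and I. {\L}aba, \emph{Sharpness of the Mockenhaupt-Mitsis-Bak-Seeger restriction theorem in higher dimensions}, Bull. Lond. Math. Soc. \textbf{48} (2016), 757--770.

\bibitem{kaufman} R. Kaufman, \emph{On the theorem of Jarn\'ik and Besicovitch}, Acta Arith. \textbf{39} (1981), 265--267.

\bibitem{LSX} C.-K. Lai, R. Shi, and Y.-H. Xie, \emph{A new type of deterministic Salem sets and their spectrality}, arXiv:2609.22772.

\bibitem{landau} E. Landau, \emph{Neuer Beweis des Primzahlsatzes und Beweis des Primidealsatzes}, Math. Ann. \textbf{56} (1903), 645--670.

\bibitem{LL} L. Li and B. Liu, \emph{Dimension of Diophantine approximation and some applications in harmonic analysis}, arXiv:2409.12826.

\bibitem{mitsis} T. Mitsis, \emph{A Stein-Tomas restriction theorem for general measures}, Publ. Math. Debrecen \textbf{60} (2002), 89--99.

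\bibitem{mock} G. Mockenhaupt, \emph{Salem sets and restriction properties of Fourier transforms}, Geom. Funct. Anal. \textbf{10} (2000), 1579--1587.

\bibitem{neukirch} J. Neukirch, \emph{Algebraic Number Theory}, Springer, Berlin, 1999.

\bibitem{pa} C. Papadimitropoulos, \emph{The Fourier restriction phenomenon in thin sets}, Ph.D. thesis, University of Edinburgh, 2010.

\bibitem{salem} R. Salem, \emph{On singular monotonic functions whose spectrum has a given Hausdorff dimension}, Ark. Mat. \textbf{1} (1951), 353--365.

\bibitem{tomas} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\end{thebibliography}

\end{document}
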